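# Koopman eigenfunctions beyond all orders in oscillator networks of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principal Koopman eigenfunction of an oscillator carries its average frequency and dominates its signal. For a weakly coupled Kuramoto ring, Hu and Lan computed it formally to second order in the coupling $K$. In this paper, a convergent renormalization scheme is designed for random natural frequencies. On a ring of any length, it gives a typical oscillator an eigenfunction with residual at most $\exp(-K^{-1+\eta})$, for any $\eta>0$ and small $K$, uniformly over the phase space. The bound becomes $\exp(-K^{-(1-\eta)/d})$ on a $d$-dimensional lattice and $\exp(-c\ln^2K)$ on any network of bounded degree. The average frequency is fixed to the same accuracy on every orbit. On lattices and trees, a lower bound shows that no function of the same oscillators does better, up to a constant factor in the logarithm of the residual. The correlation of eigenfunctions before a local synchronization transition is also found in closed form.

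## I. Introduction

Large populations of coupled oscillators are usually observed through a few of their members. Even at weak coupling, such a population contains resonant groups whose motion is not a small correction to free rotation. It is therefore important to know which features of a single signal are independent of the unobserved part of the system, and how accurately.

The Koopman operator [1,2] turns this question into a spectral one. Hu and Lan [3] applied it to the Kuramoto model [4]. With a renormalization group (RG) expansion on a ring, they obtained a second-order approximation to the eigenfunction that dominates each oscillator, and identified its frequency with the average frequency. They checked this identification on six and ten oscillators, and located transitions from the correlation of eigenfunctions at nearby couplings. Their expansion comes without an error bound. Later studies were numerical [5,6], or found exact eigenfunctions for special motifs [7] and for three identical oscillators [8].

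Two kinds of rigorous result bear on the problem. The Kolmogorov–Arnold–Moser (KAM) theory linearizes a fixed finite system for most frequencies [9], but the admissible coupling shrinks with the size. For rotator chains, Wayne showed that it shrinks at most polynomially [10]. Estimates at fixed coupling in infinite systems come from disordered Hamiltonian lattices. There, local conservation laws are known to hold to every fixed order in the perturbation [11,12], and localized excitations persist for times of the form $\exp(c\ln^2K/\ln|\ln K|)$ [13,14]. The order-by-order construction of Huveneers [11] is the closest to the present problem. We know of no published size-independent bound of stretched-exponential accuracy for Koopman eigenfunctions of phase oscillators.

Here we prove such a bound. The approach is to linearize a neighborhood of almost $1/K$ oscillators by a transformation whose dependence on distant phases decays exponentially. It uses the fact that phase oscillators have no amplitudes to shift their frequencies, so we make no claim about the Hamiltonian models.

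Several ingredients are borrowed. Spatially weighted norms go back to Refs. [10,15], the postponement of resonant modes to Koch [16], and fractional powers of amplitudes to Aizenman and Molchanov [17] (see also [12]). Small-divisor estimates conditioned on nested cells appear in work of Tong and Li [18]. We combine these so that the whole remaining perturbation contracts in expectation, and no Diophantine condition has to be imposed. The lower bound adapts flatness-based motion planning [19].

Section II defines approximate eigenfunctions and lists what they imply. Section III states and proves the estimates, applies them to rings and lattices, and treats a local transition. Section IV turns to complex networks, and Sec. V concludes.

## II. Koopman operator

### A. Definition

Let $\dot\theta=F(\theta)$ generate a flow $S^t$ of phases $\theta_j$. The Koopman operator and its generator are
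$$\mathcal K^tg=g\circ S^t,\qquad Lg=F\cdot\nabla g .$$
We write $I=\sqrt{-1}$ and $z_j=e^{I\theta_j}$. All observables below depend on finitely many phases, although the network may be infinite.

### B. Approximate eigenvalues and eigenfunctions

Fix an oscillator $o$. For a real periodic $C^1$ function $h$ and a real number $\nu$, put $\psi=\theta_o+h$ and $A=e^{I\psi}$. We call $A$ a *principal eigenfunction with residual at most $\delta$* if
$$|L\psi-\nu|\le\delta\quad\text{at every point of the phase space.}\tag{1}$$
Unit modulus is no restriction. If $A=z_oe^{g}$ with $g$ complex and periodic, then $h=\operatorname{Im}g$ satisfies Eq. (1) with $\delta=\sup|LA-I\nu A|/\min|A|$. This covers the polynomial of Ref. [3] at small $K$, where a second-order truncation leaves a residual $O(K^3)$.

Integrating Eq. (1) along any orbit gives $|\mathcal K^tA-e^{I\nu t}A|\le\delta|t|$ and
$$\left|\frac{\theta_o(T)-\theta_o(0)}{T}-\nu\right|\le\delta+\frac{2\sup|h|}{T}.\tag{2}$$
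Thus all limiting average frequencies of $o$, over all initial conditions, lie within $\delta$ of $\nu$.

The residual also bounds a linewidth. Suppose that $|h|\le q$, and let $\mu$ be any invariant probability measure, so that $\mathcal K^t$ is unitary on $L^2(\mu)$. Let $\Pi$ be the spectral projection onto frequencies farther than $\delta/q$ from $\nu$. The spectral theorem gives $\|\Pi A\|\le(q/\delta)\|(L-I\nu)A\|\le q$. Since $|z_o-A|\le q$,
$$\|\Pi z_o\|^2_{L^2(\mu)}\le4q^2.\tag{3}$$

## III. Application to the Kuramoto model on rings and lattices

### A. The model and the main estimates

Consider
$$\dot\theta_i=\omega_i+K\sum_{j\sim i}\sin(\theta_j-\theta_i),\qquad K>0,\tag{4}$$
on a finite or infinite network of bounded degree. The $\omega_i$ are independent, with a common density $f$ of finite total variation $\mathrm{TV}(f)$. Uniform, Gaussian and Lorentzian densities are included.

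Let $B_R$ be the set of sites within graph distance $R\ge1$ of $o$. Let $M_R$ be the number of edges inside $B_R$, and $D$ the largest degree of a site in $B_{R+1}$. Denote by $\delta_R$ the infimum of the residual over all $\nu$ and all $C^1$ functions $h$ of the phases in $B_R$. The generator $L$ is always that of the whole network.

**Theorem 1.** *For $0<s<1$ there is a constant $C$, depending only on $s$ and $\mathrm{TV}(f)$, with the following property. For every network, every $K$ and $R$, and every $0<q\le1$, with probability at least*
$$1-C\,M_R\,(K/q)^s\tag{5}$$
*there are a number $\nu_o$ and a real analytic function $h_o$ of the phases in $B_R$ such that*
$$|h_o|\le q,\qquad |L(\theta_o+h_o)-\nu_o|\le DKq^R.\tag{6}$$

No condition is placed on the frequencies outside $B_R$. The second theorem is deterministic.

**Theorem 2.** *Let the network be $\mathbb Z^d$, or a ring of at least $2R+3$ sites. Alternatively, let $B_{R+1}$ be a tree in which every site of $B_R$ has a neighbor farther from $o$. Put $W=DK+\max_{j\in B_{R+1}}|\omega_j-\omega_o|$. Then, for all natural frequencies,*
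$$\delta_R\ge W\left(\frac{10^{-5}K}{(R+1)W}\right)^{R+1}.\tag{7}$$

**Corollary 1.** *Fix $0<\eta<1$ and let $K$ be small.*

*(a) On $\mathbb Z^d$, or on a ring of any length ($d=1$), with probability at least $1-CK^{\eta/4}$ there is a principal eigenfunction with $|h_o|\le K^{\eta/2}$ and residual at most*
$$\exp\!\big(-K^{-(1-\eta)/d}\big).\tag{8}$$

*(b) Assume also that $\mathbb E|\omega_o|^\gamma<\infty$ for some $\gamma>0$, and that a ring has at least $2R+3$ sites. If $1\le R\le K^{-(1-\eta)/d}$, then with probability tending to one as $K\to0$,*
$$K^{C(R+1)}\le\delta_R\le K^{\eta(R+1)/2}.$$
*If $\ln R=o(|\ln K|)$, then $\ln\delta_R/[(R+1)\ln K]\to1$ in probability.*

*Proof.* Here $M_R\le d(2R+1)^d$. Take $q=K^{\eta/2}$ and $s=1-\eta/4$. For $R\le\lceil K^{-(1-\eta)/d}\rceil$, the failure probability in Eq. (5) is at most
$$CK^{-1+\eta+(1-\eta/4)(1-\eta/2)}\le CK^{\eta/4}.$$
The residual is at most $2dK^{1+\eta R/2}$. This gives the upper bound in (b), and the largest $R$ gives (a).

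For each $\epsilon>0$, Markov's inequality gives $W\le|B_{R+1}|^{1/\gamma}K^{-\epsilon}$ with probability tending to one. Equation (7) then yields the lower bound in (b). When $\ln R=o(|\ln K|)$, it yields $\delta_R\ge K^{(1+2\epsilon)(R+1)}$, while Theorem 1 with $q=K^{1-\epsilon}$ and $s=1/2$ yields $\delta_R\le K^{(1-\epsilon)(R+1)}$. ∎

### B. Renormalization group analysis

We now prove Theorem 1 for a general network. Write $B=B_R$, and let $L_B$ generate Eq. (4) on $B$ with the outgoing edges removed. This finite system will be linearized exactly. At each step the frequencies are known only to a finite precision, and their unrevealed digits make further resonances unlikely.

*1. Scales and cells.* Set
$$a=\frac{1-s}4,\qquad b=\frac{1+s}2,\qquad r_{n+1}=r_n^{1+a},\qquad\sigma_n=2+2^{-n},\qquad\kappa_n=\sigma_n-\sigma_{n+1}=2^{-n-1}.$$
Then $b-s=1-b=2a$. Choose $r_0=r_0(s)<1$ so small that for all $n$
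$$r_n^{2a^2}\le\kappa_n/100,\qquad\text{and hence}\qquad r_n^a\le(\kappa_n/100)^2.\tag{9}$$

Take $f$ lower semicontinuous, and sample $\omega_j$ by choosing a point $(\omega_j,y_j)$ uniformly under its graph. Let $J_j$ be the component of $\{f>y_j\}$ that contains $\omega_j$, and let $\ell_j$ be its length. Given $J_j$, the frequency $\omega_j$ is uniform on it. By the coarea formula,
$$\mathbb E\,\ell_j^{-1}=\int_0^\infty\#\{\text{components of }\{f>y\}\}\,dy\le\tfrac12\mathrm{TV}(f).\tag{10}$$

At step $n$, bisect each $J_j$ until the pieces are shorter than $2r_n$. Let $Q_n$ be the product over $j\in B$ of the pieces containing the $\omega_j$. These cells are nested, and side $j$ of $Q_n$ has length at least $\min(\ell_j,r_n)$. We write $\mathbb P_n,\mathbb E_n$ for conditioning on all the $J_j$ and on $Q_n$. Under $\mathbb P_n$, the vector $\omega$ is uniform on $Q_n$. Let $\mathcal D_n\subset\mathbb C^B$ be the open $r_n$-neighborhood of $Q_n$ in the maximum norm.

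*2. The size of a perturbation.* For $k\in\mathbb Z^B$ put $|k|=\sum_j|k_j|$ and
$$R_i(k)=\max_{j:\,k_j\ne0}\operatorname{dist}(i,j),\qquad\Lambda_n(k)=\max\Big\{1,\max_{j:\,k_j\ne0}\frac{r_n}{\ell_j}\Big\},$$
with $R_i(0)=0$ and $\Lambda_n(0)=1$. For $g=\sum_kg_ke^{Ik\cdot\theta}$ with coefficients holomorphic on $\mathcal D_n$, define
$$\|g\|_{i,\sigma}=\sum_kw_i(k)\sup_{\mathcal D_n}|g_k|^s,\qquad w_i(k)=q^{-sR_i(k)}\Lambda_n(k)\,e^{\sigma|k|}.\tag{11}$$
For a vector field, set $\|X\|_\sigma=\sum_{i\in B}\|X_i\|_{i,\sigma}$.

The quantity (11) is subadditive and submultiplicative, defines a complete metric, and does not increase when $n$ is increased. Because $s<1$,
$$\sum_k|g_k|\,q^{-R_i(k)}e^{\sigma|k|}\le\|g\|_{i,\sigma}^{1/s}.\tag{12}$$

**Lemma.** *Let $0<\kappa\le1$ and $\|u\|_\sigma,\|v\|_\sigma\le\kappa/4$. Then, for any $g$ and any vector field $Y$,*
$$\begin{aligned}
\|g\circ(\mathrm{id}+u)\|_{i,\sigma}&\le\|g\|_{i,\sigma+\kappa},\\
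\|g\circ(\mathrm{id}+u)-g\circ(\mathrm{id}+v)\|_{i,\sigma}&\le2\kappa^{-1}\|g\|_{i,\sigma+\kappa}\|u-v\|_\sigma,\\
\|Y\cdot\nabla g\|_{i,\sigma}&\le\kappa^{-1}\|g\|_{i,\sigma+\kappa}\|Y\|_\sigma .
\end{aligned}$$

*Proof.* If the sites $j_1,\dots,j_m$ lie in the support of $k$, the triangle inequality for the graph distance gives
$$\|e^{Ik\cdot\theta}p_1\cdots p_m\|_{i,\sigma}\le w_i(k)\prod_{l}\|p_l\|_{j_l,\sigma}.\tag{13}$$
The exponential series gives
$$\|e^{\pm Iu_j}\|_{j,\sigma}\le(1-\kappa/4)^{-1}\le e^{\kappa/2},\qquad\|e^{\pm Iu_j}-e^{\pm Iv_j}\|_{j,\sigma}\le2\|u-v\|_\sigma .$$
Since $e^{Ik\cdot u}$ is a product of $|k|$ such factors, Eq. (13) proves the first estimate. Replacing the factors one at a time proves the second, because $2|k|e^{\kappa|k|/2}\le2\kappa^{-1}e^{\kappa|k|}$. The third follows from Eq. (13) and $|k_j|^s\le|k|\le\kappa^{-1}e^{\kappa|k|}$. ∎

*3. One step.* At step $n$ the vector field is $\nu^{(n)}+X^{(n)}$, where $\nu^{(n)}$ is independent of the phases. Both terms are holomorphic functions of the frequencies on $\mathcal D_n$. These functions are determined by the $J_j$ and $Q_n$. Initially $\nu^{(0)}(\omega)=\omega$, and $X^{(0)}$ is the coupling inside $B$.

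Put $T_n=\|X^{(n)}\|_{\sigma_n}$ and $Z_n=T_n/r_n^b$. If $Z_n>1$, we stop and set all later $Z_m$ to zero. Otherwise we reveal $Q_{n+1}$, and call $k\ne0$ *resonant* if
$$\inf_{\mathcal D_{n+1}}|k\cdot\nu^{(n)}|<r_{n+1}.$$
Split $X=X^{(n)}$ into its mean $\bar X$, its resonant part $X^{\rm r}$ and the rest $X^{\rm nr}$. On $\mathcal D_{n+1}$, solve $\nu^{(n)}\cdot\nabla u=X^{\rm nr}$ by dividing each coefficient by $Ik\cdot\nu^{(n)}$. The solution $u=u^{(n)}$ satisfies
$$\|u\|_{\sigma_n}\le T_n/r_{n+1}^s\le r_n^{2a-sa}\le r_n^a.\tag{14}$$

The substitution $\theta=\phi+u(\phi)$ gives $\dot\phi=\nu^{(n)}+Y$, where
$$Y=\bar X+X^{\rm r}+[X\circ(\mathrm{id}+u)-X]-Y\cdot\nabla u .$$
By the Lemma at width $\sigma_{n+1}$, the bracket has size at most $2r_n^aT_n/\kappa_n$. The map $Y\mapsto Y\cdot\nabla u$ contracts by the factor $r_n^a/\kappa_n$. Hence there is a unique solution, and $\|Y\|_{\sigma_{n+1}}\le2T_n$.

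Define $\nu^{(n+1)}=\nu^{(n)}+\bar X$ and $X^{(n+1)}=Y-\bar X$. With the domain and weights of step $n+1$,
$$T_{n+1}\le\|X^{\rm r}\|_{\sigma_{n+1}}+4r_n^aT_n/\kappa_n.\tag{15}$$
The step preserves reality at real frequencies. It also preserves invariance under a common shift of all phases.

*4. Probability of a resonance.* The frequency correction made at step $m$ obeys $\sum_i\sup_{\mathcal D_m}|\bar X_i|\le r_m^{b/s}$. The convex set $\mathcal D_{m+1}$ lies at distance at least $r_m/2$ from the boundary of $\mathcal D_m$. By Cauchy's estimate, the correction is Lipschitz on it, from the maximum norm to the sum norm, with constant at most $2r_m^{b/s-1}\le2r_m^{2a}$. Summing over $m<n$ shows that $\nu^{(n)}-\mathrm{id}$ has Lipschitz constant at most $1/2$ on $\mathcal D_n$.

Every point of $\mathcal D_{n+1}$ is within $3r_{n+1}$ of the actual vector $\omega$. A resonant $k$ therefore satisfies
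$$|k\cdot\nu^{(n)}(\omega)|\le r_{n+1}+\tfrac32|k|\cdot3r_{n+1}\le6|k|r_{n+1}.\tag{16}$$
Choose $j$ with $|k_j|$ maximal, and vary $\omega_j$ alone in $Q_n$. A displacement $x$ changes $k\cdot\nu^{(n)}$ by at least $|k_j||x|/2\ge|x|/2$. So Eq. (16) confines $\omega_j$ to a set of diameter at most $24|k|r_{n+1}$. Side $j$ of $Q_n$ has length at least $r_n/\Lambda_n(k)$, so that
$$\mathbb P_n(k\text{ resonant})\le24|k|\,r_n^a\Lambda_n(k).$$
Either $\Lambda_{n+1}(k)=1$ or $\Lambda_{n+1}(k)=r_n^a\Lambda_n(k)$. In the second case we bound the probability by one. In both cases,
$$\Lambda_{n+1}(k)\,\mathbb P_n(k\text{ resonant})\le24|k|\,r_n^a\Lambda_n(k).\tag{17}$$

*5. Contraction in expectation.* The amplitudes $\sup_{\mathcal D_n}|X_{i,k}|$ are constants under $\mathbb P_n$, so they are uncorrelated with the new resonances. We may therefore sum Eq. (17) over all modes, absorbing $|k|$ in $e^{\kappa_n|k|}/\kappa_n$. This gives $\mathbb E_n\|X^{\rm r}\|_{\sigma_{n+1}}\le24r_n^aT_n/\kappa_n$. By Eqs. (15) and (9),
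$$\mathbb E_nZ_{n+1}\le\frac{28\,r_n^{a(1-b)}}{\kappa_n}Z_n=\frac{28\,r_n^{2a^2}}{\kappa_n}Z_n\le\frac{Z_n}2.\tag{18}$$

Each edge contributes four coefficients of modulus $K/2$ to $X^{(0)}$, each with $|k|=2$ and $R_i(k)=1$. By Eq. (10),
$$\mathbb EZ_0\le4e^6r_0^{-b}\,[1+\mathrm{TV}(f)]\,M_R(K/q)^s.$$
The probability of ever stopping is at most $\sum_n\mathbb EZ_n\le2\,\mathbb EZ_0$. This is the bound (5).

*6. The limit.* Suppose that the iteration never stops. From now on evaluate all coefficients at the actual $\omega$, and replace $\Lambda_n$ by one. The accumulated transformation is $\mathrm{id}+U^{(n)}$, where
$$U^{(0)}=0,\qquad U^{(n+1)}=u^{(n)}+U^{(n)}\circ(\mathrm{id}+u^{(n)}).$$
The Lemma and Eqs. (9) and (14) give
$$\|U^{(n)}\|_{\sigma_n}\le\sum_mr_m^a\le\frac1{100},\qquad\|U^{(n+1)}-U^{(n)}\|_2\le\frac{2r_n^a}{\kappa_n}.$$
The increments are summable, so $U^{(n)}\to U$ with $\|U\|_2\le1/100$. Also $X^{(n)}\to0$ and $\nu^{(n)}\to\nu$.

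By Eq. (12), the convergence holds in $C^1$, and the Jacobian matrix of $U$ has absolute row sums at most $1/100$. Thus $H=\mathrm{id}+U$ is a diffeomorphism of the torus. It carries $\dot\phi=\nu$ to the flow of $L_B$.

Its inverse $\mathrm{id}+h$ solves $h=-U\circ(\mathrm{id}+h)$. By the Lemma with $\sigma=\kappa=1$, the right side is a contraction of the ball $\|h\|_1\le1/100$. Consequently
$$L_B(\theta_o+h_o)=\nu_o,\qquad\sum_k|h_{o,k}|\,q^{-R_o(k)}e^{|k|}\le1.\tag{19}$$
Shift invariance forces $\sum_jk_j=0$ in every mode, so $R_o(k)\ge1$ for $k\ne0$. After its mean is subtracted, $h_o$ therefore satisfies $|h_o|\le q$.

Finally, restore the outgoing edges. They meet $B$ only at sites $j$ at distance $R$ from $o$. Summing over these sites,
$$|(L-L_B)(\theta_o+h_o)|\le DK\sum_j|\partial_jh_o|\le DK\sum_{k:\,R_o(k)=R}|k|\,|h_{o,k}|\le DKq^R.\tag{20}$$
This proves Theorem 1. ∎

### C. Koopman analysis

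Put $\delta=DKq^R$. Equations (2) and (3) now hold for every orbit and every invariant measure of the whole network. In the setting of Corollary 1(a), all but a fraction $4K^\eta$ of the power of $z_o$ lies in a line of stretched-exponentially small width. By Eq. (2), any other principal eigenfunction with residual $\delta'$ has its frequency within $\delta+\delta'$ of $\nu_o$. In particular, $\nu_o$ agrees with the renormalized frequency of Ref. [3] to the accuracy of that expansion.

The construction also yields the full mode decomposition. Write $z_o\circ H=\sum_kb_ke^{Ik\cdot\phi}$ and $\phi^0=H^{-1}(\theta(0)|_B)$. Then every orbit of the whole network satisfies
$$\Big|z_o(t)-\sum_kb_k\,e^{Ik\cdot(\phi^0+\nu t)}\Big|\le e^{3/s}\,\delta\,|t|.\tag{21}$$

To prove this, let $g_t$ be the observable $z_o$ evolved by the flow of $L_B$. It is obtained by composing with $H$, multiplying the coefficients by $e^{Ik\cdot\nu t}$, and composing with $H^{-1}$. Two uses of the Lemma give $\|g_t\|_{o,1}\le\|z_o\|_{o,3}=e^3$ for all $t$. As in Eq. (20), $|(L-L_B)g_t|\le e^{3/s}\delta$. Integrating $\frac{d}{d\tau}g_{t-\tau}(\theta(\tau))=(L-L_B)g_{t-\tau}$ from $0$ to $t$ gives Eq. (21).

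Moreover, $z_o\circ H=e^{I\phi_o}e^{IU_o}$, and the nonconstant coefficients of $U_o$ have total modulus at most $q/100$. With $e_o$ the unit vector at $o$, it follows that
$$|b_{e_o}|\ge1-q,\qquad\sum_{k\ne e_o}|b_k|\le q.$$
For $q<1/2$, the mode at the average frequency outweighs all the others together. This proves the dominance observed in Ref. [3] for a typical oscillator at weak coupling.

### D. Limit of accuracy

We turn to Theorem 2. Equation (1) holds for all values of the phases at distance $R+1$, so these phases may be treated as controls. We shall use them to rotate all of $B_R$ through a small angle.

Put $n=R+1$. Give each $v\in B_R$ an adjacent *successor* $v^+$, with different sites having different successors. Sites of $B_{R+1}$ that are not successors have level zero. We require that $v^+$ have a level in $\{1,\dots,n\}$ exceeding the levels of $v$ and of all other neighbors of $v$.

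On a lattice or ring with $o=0$, take $v^+=v+e_1$ with level $v_1$ if $v_1\ge1$. Take $v^+=v-e_1$ with level $1-v_1$ if $v_1\le0$. On a tree, choose any child of $v$ and give it its depth as level.

Let $\bar\theta$ solve Eq. (4) on the subnetwork $B_{R+1}$ with $\bar\theta(0)=0$. In the frame rotating at $\omega_o$, the vector field is bounded by $W$ on the complex polydisc of radius $1/8$. Hence $\bar\theta$ is holomorphic for $|t|<t_0=1/(8W)$, and its phase differences are at most $1/4$ in modulus there.

Put $\tau=t_0/4$ and
$$\chi(t)=(2n+1)\binom{2n}{n}\int_0^{t/\tau}x^n(1-x)^n\,dx.$$
Then $\chi$ vanishes to order $n+1$ at $0$, and $\chi-1$ vanishes to that order at $\tau$. For $|t|<t_0$ we have $|\chi|\le4(2n+1)80^n\le960^n$. Set
$$\Gamma=40nW/K,\qquad\varepsilon=\tfrac18(960\,\Gamma)^{-n}.$$

We seek a path $\bar\theta+y$ that obeys Eq. (4) at every site of $B_R$. At level zero take $y_j=\varepsilon\chi$. With $\bar x_{lv}=\bar\theta_l-\bar\theta_v$, the equation at $v$ holds if we define $y_w$, for $w=v^+$, by
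$$\begin{aligned}
y_w&=y_v+\arcsin(\sin\bar x_{wv}+\xi_v)-\bar x_{wv},\\
\xi_v&=\frac{\dot y_v}K-\sum_{l\sim v,\ l\ne w}\big[\sin(\bar x_{lv}+y_l-y_v)-\sin\bar x_{lv}\big].
\end{aligned}\tag{22}$$
This determines $y$ level by level.

We claim that the functions of level at most $m$ are holomorphic and bounded by $Y_m=\Gamma^{m-n}/8$ on $|t|<t_0(1-m/2n)$. This is true for $m=0$. Assume it for $m-1$. Cauchy's estimate gives $|\dot y_v|\le16nWY_{m-1}$ on the next disc. Each bracket in Eq. (22) is at most $3Y_{m-1}$, and $D\le W/K$. Therefore
$$|\xi_v|\le19nWY_{m-1}/K\le1/16 .$$
The argument of the arcsine stays in the disc of radius $1/2$, where its derivative has modulus below $2$. So $|y_w|\le Y_{m-1}+2|\xi_v|\le Y_m$, which proves the claim.

The functions $y_j$ are real for real $t$. Both constant choices $y\equiv0$ and $y\equiv\varepsilon$ solve Eq. (22), and each level uses one derivative. By induction, at level $m$ the function $y_w$ vanishes to order at least $n+1-m$ at $0$, and $y_w-\varepsilon$ does so at $\tau$. Thus $y(0)=0$ and $y(\tau)=\varepsilon\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

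Now let $h$ depend only on $B_R$ and satisfy Eq. (1). For each real $c$, the paths $\bar\theta+c\mathbf1$ and $\bar\theta+y+c\mathbf1$ start at the same point and obey Eq. (4) in $B_R$. Along each, $\psi$ advances by $\nu\tau$ up to an error $\delta\tau$. Subtracting gives
$$\big|\varepsilon+h(\bar\theta(\tau)+(c+\varepsilon)\mathbf1)-h(\bar\theta(\tau)+c\mathbf1)\big|\le2\delta\tau.$$
The two terms in $h$ cancel on averaging over $c\in[0,2\pi]$. Hence
$$\delta\ge\frac{\varepsilon}{2\tau}=2W\left(\frac{K}{38400\,nW}\right)^n,$$
which implies Eq. (7). ∎

### E. Tracking of a local transition

Theorem 1 does not cover an oscillator that is about to lock to a neighbor. A first-order calculation suffices there to explain the correlation dips of Ref. [3].

Let $o\sim p$ and $\omega_p-\omega_o=2K_c>0$. Suppose that all other edges at $o$ or $p$ have frequency differences of modulus at least $\Delta$. We let $K_c\to0$ with $D$, $\Delta$ and two ratios $K/K_c,\,K'/K_c<1$ fixed. The errors below are uniform in the rest of the network.

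For $j\in\{o,p\}$ put
$$\vartheta_j=\theta_j+K\sum_{l\sim j,\ l\notin\{o,p\}}\frac{\cos(\theta_l-\theta_j)}{\omega_l-\omega_j},\qquad x=\vartheta_p-\vartheta_o.$$
Differentiation gives $L\vartheta_o=\omega_o+K\sin x+O(K_c^2)$ and $L\vartheta_p=\omega_p-K\sin x+O(K_c^2)$. Up to this error $x$ obeys Adler's equation [20], which is linearized by a standard Möbius map [21]:
$$e^{I\Phi_K(x)}=\frac{\zeta-\alpha}{1-\alpha\zeta},\qquad\zeta=-Ie^{Ix},\qquad\alpha=\tanh\Big(\tfrac12\operatorname{artanh}\frac K{K_c}\Big).$$
Indeed, $d\Phi_K/dx=\Omega/(2K_c-2K\sin x)$ with $\Omega=2\sqrt{K_c^2-K^2}$, so $L\Phi_K=\Omega+O(K_c^2)$. Thus $A_K=e^{I[\vartheta_o+(x-\Phi_K)/2]}$ is a principal eigenfunction with frequency $(\omega_o+\omega_p-\Omega)/2$ and residual $O(K_c^2)$.

Let $\mu$ be any invariant probability measure at coupling $K$. We compare the eigenfunctions as functions on the phase space, through $\rho=|\int A_K\bar A_{K'}\,d\mu|$. This is the modulus of their correlation coefficient when $\mu$ is symmetric under common phase shifts. Put
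$$\beta=\tanh\Big[\tfrac12\Big(\operatorname{artanh}\frac{K'}{K_c}-\operatorname{artanh}\frac K{K_c}\Big)\Big].$$
Composing the two Möbius maps gives
$$A_K\bar A_{K'}=\pm(1-\beta e^{-I\Phi_K})^{1/2}(1-\beta e^{I\Phi_K})^{-1/2}+O(K_c).$$
The identity $\int Le^{Im\Phi_K}d\mu=0$ implies $\int e^{Im\Phi_K}d\mu=O(K_c)$, uniformly in $m\ne0$. In the absolutely convergent binomial expansion, only the constant term ${}_2F_1(-\frac12,\frac12;1;\beta^2)$ survives. Hence
$$\rho=\frac2\pi\int_0^{\pi/2}\sqrt{1-\beta^2\sin^2\varphi}\;d\varphi+O(K_c).\tag{23}$$
The leading term falls from $1$ at $K'=K$ to $2/\pi$ as $K'\to K_c$. Its shape does not depend on the surrounding network.

## IV. Application to the Kuramoto model on a complex network

The topology enters Theorem 1 only through $D$ and $M_R$. In a small-world network, $M_R$ grows exponentially with $R$, so the usable radius is logarithmic in $1/K$.

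**Corollary 2.** *Let all degrees be at most $D\ge3$, fix $0<\eta<1$, and let $K$ be small. With probability at least $1-CK^{\eta/4}$, a given oscillator has a principal eigenfunction with $|h_o|\le K^{(1-\eta)/2}$ and residual at most*
$$\exp\Big(-\frac{(1-\eta)\ln^2K}{4\ln(D-1)}\Big).\tag{24}$$
*The constants depend only on $D$, $\eta$ and $f$.*

*Proof.* We have $M_R\le\frac32D(D-1)^R$. Choose
$$R=\Big\lfloor\frac{|\ln K|}{2\ln(D-1)}\Big\rfloor,\qquad q=K^{(1-\eta)/2},\qquad s=1-\frac\eta4 .$$
The failure probability is at most $CK^{[(1+\eta)(1-\eta/4)-1]/2}\le CK^{\eta/4}$. For small $K$ we have $DK\le q$, so the residual is at most $q^{R+1}$. This is bounded by Eq. (24). ∎

All conclusions of Sec. III C carry over. Suppose in addition that the frequencies are bounded and that the neighborhood of $o$ is a $D$-regular tree, as it is for most sites of a sufficiently large random regular graph. At the same radius, Theorem 2 gives
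$$\delta_R\ge\exp\Big(-\frac{(1+o(1))\ln^2K}{2\ln(D-1)}\Big).$$
So the order $\ln^2K$ in Eq. (24) is exact for functions of these oscillators.

## V. Conclusions

The second-order eigenfunction of Hu and Lan has been replaced by one with a proved, stretched-exponentially small residual on rings and lattices of any size. The residual is smaller than every power of $K$ on all networks of bounded degree. For a typical oscillator, it bounds the dependence of the average frequency on the initial state, the width of the dominant spectral line, and the rate at which the mode decomposition loses accuracy. On lattices and trees, the logarithm of the residual has the optimal order for the neighborhood used.

Some questions remain open. The lower bound concerns functions of a prescribed neighborhood, and we have not shown that Eq. (8) is optimal among functions of the entire network. A ball with many more than $1/K$ edges typically contains a pair whose frequencies differ by less than $2K$, so going further would require locked clusters to be built into the renormalization. The constants have not been optimized and are not meant for the couplings simulated in Ref. [3]. Moderate and strong coupling lie outside the present estimates.
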